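\documentclass[prd,aps,preprint,tightenlines,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Vacuum Structure and Exact Condensate Ratios of\\
Two-Dimensional Gauge Theories with Adjoint Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ratios of the chiral condensates in all vacua of
(1+1)-dimensional Yang-Mills theory with a massless adjoint Majorana
fermion, for every simple gauge group. Our starting point is the
standard description of the vacua by a topological coset. We show that
they are labeled by the subsets of the Dynkin diagram, and that the
condensate is proportional to $\pm\mu_1\pm\dots\pm\mu_r$, with one sign
for each node. The $\mu_i$ are given explicitly; for simply laced
groups they form the Perron-Frobenius vector of the diagram. The
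derivation uses a pair of supercharges, built from a quantum affine
algebra, whose anticommutator is a difference of condensates. We then
obtain all string tensions to first order in the fermion mass $m$, in
terms of a single condensate $\Sigma$. For SU($N$) they are
$\sigma_k=2|m\Sigma|\tan(\pi/2N)\sin(\pi k/N)$. This gives for all $N$
the sine law which Komargodski, Ohmori, Roumpedakis and Seifnashri
conjectured from the cases $N\le5$. The overall scale $\Sigma$ is not
computed.
\end{abstract}

\maketitle

\section{Introduction}

Yang-Mills theory in 1+1 dimensions with a massless adjoint fermion is
among the simplest gauge theories with more than one vacuum. It has
discrete $\theta$ sectors \cite{wit79} and a bilinear condensate
\cite{smi94}, and it screens fundamental test charges until the fermion
is given a mass $m$ \cite{gkms}. The massive spectrum is largely blind
to this structure \cite{ks95}, which makes the condensate its main
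probe. The condensate also controls confinement, since to first order
in $m$ it gives the energy density of each vacuum.

For SU(2), McCartor, Robertson and Pinsky \cite{mrp} constructed the
vacuum on the light front. They found two states, with condensates
$\pm1/(\sqrt2L)$ in a box of length $2L$. The magnitude is an artifact
of the infrared regulator. The ratio $-1$ is physical, and underlies
the string tension $\sigma=2|m\Sigma|$ of Ref.~\cite{gkms}.

Larger groups have many more vacua than topology suggests. Komargodski,
Ohmori, Roumpedakis and Seifnashri \cite{kors} found $2^{N-1}$ of them
for SU($N$), related by non-invertible topological lines, and for a
group of rank $r$ there are $2^r$ \cite{dgy}. The lines fix the ratios
of the condensates, but these have been worked out one group at a time.
Reference~\cite{kors} treats SU($N$) with $N\le5$ (see also
\cite{cgh}), and the SU(4) ratios have been confirmed on the lattice
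\cite{dgps}. From these cases it was conjectured in \cite{kors} that
the $k$-string tension is proportional to $\sin(\pi k/N)$ for all $N$.
The general problem is to find an eigenvector of certain
$2^r\times2^r$ fusion matrices. The underlying fusion rules have been
described for SU($N$) \cite{ew} and in part for the other classical
groups \cite{berg}. We are not aware of a determination of the
condensates for any infinite series.

Here we solve this problem for all simple groups at once. Let
$\alpha_i$ be the simple roots, with long roots of squared length two,
and let $h$ be the dual Coxeter number. We shall show that there is one
vacuum for each subset $S\subseteq\{1,\dots,r\}$, and that
\begin{equation}
\langle\bar\Psi\Psi\rangle_S=\Sigma\,
\frac{\sum_{i\notin S}\mu_i-\sum_{i\in S}\mu_i}{\sum_i\mu_i}\;,
\label{main}
\end{equation}
where the $\mu_i$ are the positive solution, unique up to scale, of
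\begin{equation}
\sum_{j=1}^r\frac{\sin[\pi(\alpha_i,\alpha_j)/h]}
{\sin[\pi(\alpha_j,\alpha_j)/2h]}\,\mu_j=0\qquad(i=1,\dots,r)\;.
\label{masses}
\end{equation}
The sine law follows, together with its coefficient and its analogs
for the other groups. We also obtain the vacuum energies under a weak
four-fermion deformation.

Like Refs.~\cite{kors,dgy,cgh}, we assume that the vacua are those of
the coset theory obtained by dropping the Yang-Mills term. Given this,
Eqn.~(\ref{main}) involves no approximation. The constant $\Sigma$ is
dynamical. We do not compute it or prove that it is nonzero, although
it is nonzero in the lattice studies of small groups \cite{lat,dgps}.

Two ideas are borrowed from elsewhere. The first is that the affine
generators of a quantum affine algebra act on kinks as (fractional)
supercharges \cite{abl}, with a topological central charge \cite{wo}.
The second is that the tensor products of its fundamental modules
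encode the masses of integrable models \cite{ow,cpdorey}. We use both
only as algebra. The massless gauge theory is not assumed to be
supersymmetric or integrable.

We first restate the SU(2) result in a form that generalizes, and
collect the standard facts needed for an arbitrary group. Next we
express the condensate through the exchange relations of the fermion,
and construct the supercharges. We then classify the vacua, compute the
condensate in each, and extract the string tensions. We end with some
open problems.

\section{The SU(2) Model}

The three right-moving fermions of the SU(2) theory carry a current
algebra of level two. Its integrable representations $V_0$, $V_{1/2}$
and $V_1$ have quantum dimensions $1$, $\sqrt2$ and $1$. With
antiperiodic boundary conditions the Fock space is $V_0\oplus V_1$,
and with periodic ones it consists of copies of $V_{1/2}$. In the
description of Ref.~\cite{kors} these two spaces label the two vacua,
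which we call $+$ and $-$.

Each $V_j$ defines a topological line which commutes with the currents
and so survives the gauging. The line $V_{1/2}$ separates $+$ from $-$.
Let us place $\bar\Psi\Psi$ in the vacuum $+$ and surround it by a loop
of this line. Shrinking the loop onto a spin-one primary gives a factor
$-\sqrt2$. If the loop is made very large, it gives its quantum
dimension and leaves the operator in the other vacuum. Thus
\begin{equation}
\sqrt2\,\langle\bar\Psi\Psi\rangle_-=-\sqrt2\,\langle\bar\Psi\Psi\rangle_+\;.
\end{equation}
This is the ratio found in \cite{mrp}, and it is the case $r=1$ of
Eqn.~(\ref{main}).

Note that the two vacua are distinguished by the smallest
representation they contain, which has Dynkin label $0$ or $1$. We
shall find one such two-state system for each node of a general Dynkin
diagram. From now on we take $r\ge2$, so that $h\ge3$.

\section{General Gauge Group: Basics}
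\label{basics}

Let $G$ be simple and simply connected, with Lie algebra $\fg$,
fundamental weights $\omega_i$, Weyl vector $\rho=\sum_i\omega_i$ and
highest root $\theta$. We have $(\theta,\theta)=2$ and
$(\rho,\theta)=h-1$. We write $\nu\le\lambda$ if $\lambda-\nu$ is a
(possibly empty) sum of simple roots. We shall use three sets of known
results.

The first concerns the current algebra, which has level $h$. Its
integrable representations $V_\lambda$ have $(\lambda,\theta)\le h$ and
conformal weight $\Delta_\lambda=(\lambda,\lambda+2\rho)/4h$. They
generate a unitary modular category $\cC$. This may be realized by the
tilting modules of the quantum group $U_q(\fg)$ at
\begin{equation}
q=e^{i\pi/2h}\;,
\label{root}
\end{equation}
modulo negligible maps \cite{kl}. Identities between quantum group
intertwiners therefore hold in $\cC$. The two braidings
$X\otimes Y\to Y\otimes X$ are denoted $c^+_{X,Y}$ and
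$c^-_{X,Y}=(c^+_{Y,X})^{-1}$. On $V_\nu\subset V_\lambda\otimes V_\eta$
the double braiding is
$\exp2\pi i(\Delta_\nu-\Delta_\lambda-\Delta_\eta)$. Fusion
multiplicities do not exceed those of $\fg$, and $V_{\lambda+\eta}$
occurs exactly once in $V_\lambda\otimes V_\eta$ if it is integrable.
A loop of $V_\lambda$ around a $V_\nu$ line gives a factor
$s_\lambda(\nu)$, the character of $\lambda$ evaluated on
$\exp[i\pi(\nu+\rho)/h]$.

The second concerns the free fermions \cite{kw}. The antiperiodic Fock
space is a sum of $2^r$ distinct representations,
\begin{equation}
\cA=\bigoplus_IV_{\langle I\rangle}\;,\qquad
\langle I\rangle=\sum_{\alpha\in I}\alpha\;,\qquad
\Delta_{\langle I\rangle}=\tfrac12|I|\;,
\label{ns}
\end{equation}
where $I$ runs over the root sets of the Abelian ideals of a Borel
subalgebra. The fermion itself is $\Phi\equiv V_\theta$. The operator
product makes $\cA=\cA_0\oplus\cA_1$ a unitary algebra in $\cC$, graded
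by fermion parity and generated by $\Phi$. It is commutative, except
for a sign when two odd factors are braided. The periodic Fock space is
an $\cA$-module $R$ consisting of copies of $V_\rho$.

The third concerns modules \cite{ko,bek}. By a module we always mean a
$Z_2$-graded left $\cA$-module in $\cC$; these are equivalent to
$\cA_0$-modules. Every module is a sum of simple ones, $\cA$ is simple,
and $M\otimes V$ is a module for any module $M$ and any $V$ in $\cC$.
We identify simple modules that differ only by reversing the grading.
Frobenius reciprocity then states that, for simple $M$,
\begin{equation}
M\subset\cA\otimes V_\lambda\quad\Longleftrightarrow\quad
V_\lambda\subset M\;.
\label{frob}
\end{equation}
Let $n^b_{\lambda a}$ count the simple summands of
$M_a\otimes V_\lambda$ of type $M_b$. The matrices $n_\lambda$ are
simultaneously diagonalizable. They have one eigenvector for each
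$V_\nu\subset\cA$, with eigenvalues $s_\lambda(\nu)$, and no
others.\footnote{By Ref.~\cite{bek} the fusion algebra of
$\cA_0$-modules is a sum of matrix blocks of size $b_{\tau\nu}$, the
multiplicity of $V_\nu$ in the level-one representation $\tau$ of
Spin($\dim G$), and $V_\lambda$ acts on such a block as
$s_\lambda(\nu)$. Reversal of the grading acts as $+1$ when $\tau$ is
the vacuum or the vector, and as $-1$ on spinors. Our identification
keeps the former blocks, which have size one by Eqn.~(\ref{ns}).}
In particular there are $2^r$ simple modules.

We can now state the physical input, which is that of
Refs.~\cite{kors,cgh}. The vacua that satisfy cluster decomposition
correspond to the simple modules $M_a$. The electric flux of $M_a$
relative to $\cA$ is the common class of its weights modulo the root
lattice. The line $V_\lambda$ acts on the vacua through $n_\lambda$.
Comparing a small loop around $\bar\Psi\Psi$ with a large one, as we
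did for SU(2), gives the Ward identity
\begin{equation}
\sum_bn^b_{\lambda a}\,d_b\,\langle\bar\Psi\Psi\rangle_b
=s_\lambda(\theta)\,d_a\,\langle\bar\Psi\Psi\rangle_a\;,
\label{ward}
\end{equation}
where $d_a$ is the quantum dimension of $M_a$. By the preceding
paragraph its solution is unique up to scale. We fix the scale by
calling the condensate in the vacuum $\cA$ simply $\Sigma$.

\section{Exchange Relations}
\label{exchange}

Our first task is to write the solution of Eqn.~(\ref{ward}) as the
eigenvalue of an operator.

Let us begin with the product $\Phi\otimes\Phi\to\cA_0$. A constituent
of $\Phi\otimes\Phi$ has $\Delta\le\Delta_{2\theta}=1+1/h<2$, so only
ideals with $|I|=0$ or $2$ can appear. Those with two roots are
$\{\theta,\theta-\alpha_j\}$ with $(\theta,\alpha_j)=1$. The product is
therefore supported on $V_0\oplus\Xi$, where
\begin{equation}
\Xi=\bigoplus_{j:\,(\theta,\alpha_j)=1}V_{2\theta-\alpha_j}\;.
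\end{equation}
This object is self-conjugate, and each of its summands occurs once in
$\Phi\otimes\Phi$.

Let $M$ be a module and $\psi:\Phi\otimes M\to M$ the action of the
fermion. With an invariant vector $\kappa$ of $\Phi\otimes\Phi$ we
define the emission of one and of two fermions,
\begin{equation}
u=(1\otimes\psi)(\kappa\otimes1):M\to\Phi\otimes M\;,\qquad
u_2=(1\otimes u)u\;.
\end{equation}
By associativity, $u_2$ is the product $\Phi\otimes\Phi\to\cA_0$ with
its inputs turned into outputs, followed by the action of $\cA_0$. Its
image thus lies in $(V_0\oplus\Xi)\otimes M$. Writing $c^\pm$ for
$c^\pm_{\Phi,\Phi}$, we also have
\begin{equation}
(c^\pm\otimes1)u_2=-u_2\;,\qquad(\epsilon\otimes1)u_2=-1\;,\qquad
\epsilon\,c^\pm=-\epsilon\;.
\label{cliff}
\end{equation}
The first relation is Fermi statistics. The second normalizes the
invariant pairing $\epsilon:\Phi\otimes\Phi\to V_0$, which is possible
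because the fermion two-point function is nonzero. The third follows
from the other two. The pairing does not depend on $M$, and we may give
it any scale we like by rescaling $\kappa$.

Since $\Phi$ generates $\cA$, a map in $\cC$ that preserves the grading
and commutes with $u$ is a module map. We call a map {\em odd} if it
reverses the grading and anticommutes with $u$. Multiplying an odd map
by fermion parity makes it a module map into the target with reversed
grading.

The emitted fermion can be carried to the right of $M$ in two ways,
\begin{equation}
\chi^\pm=c^\pm_{\Phi,M}\,u:M\to M\otimes\Phi\;.
\end{equation}
For signs $a,b$ let $\chi^{ba}=(\chi^b\otimes1)\chi^a$. Naturality of
the braiding and Eqn.~(\ref{cliff}) give
\begin{equation}
(u\otimes1)\chi^b=(1\otimes c^b_{\Phi,M})(c^b\otimes1)u_2
=-(1\otimes\chi^b)u\;.
\label{odd}
\end{equation}
From this we obtain the exchange relation
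\begin{equation}
\chi^{ba}=(1\otimes c^a)(c^a_{\Phi,M}\otimes1)(1\otimes\chi^b)u
=-(1\otimes c^a)\chi^{ab}\;.
\label{exch}
\end{equation}
For $a=b$ the middle expression is $-c^a_{\Phi\otimes\Phi,M}\,u_2$.
Hence
\begin{equation}
\chi^{aa}=1\otimes\hat\kappa+(\mbox{a map into }M\otimes\Xi)\;,
\label{same}
\end{equation}
where $\hat\kappa$ is the invariant vector with
$\epsilon(\hat\kappa)=1$.

The operator we want comes from opposite signs:
\begin{equation}
z_M=(1\otimes\epsilon)\chi^{+-}\;.
\label{zdef}
\end{equation}
It emits a fermion, takes it once around $M$ and absorbs it again. It
is a module map by Eqn.~(\ref{odd}), and it commutes with all module
maps. On a simple module it is therefore a number, which we call
$f(M)$. On a product we have
$\chi^a_{M\otimes V}=(1\otimes c^a_{\Phi,V})(\chi^a\otimes1)$, so that
\begin{equation}
z_{M\otimes V}=(1\otimes D_V)(\chi^{+-}\otimes1)\;,\qquad
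D_V=(1\otimes\epsilon)(c^+_{\Phi,V}\otimes1)(1\otimes c^-_{\Phi,V})\;.
\label{zprod}
\end{equation}
If we take the quantum trace for $V=V_\lambda$, the $V_\lambda$ line
closes into a loop around the fermion line. Thus
${\rm Tr}\,z_{M\otimes V_\lambda}=s_\lambda(\theta)\,{\rm Tr}\,z_M$.
This says that $f$ solves Eqn.~(\ref{ward}), and by uniqueness
\begin{equation}
\langle\bar\Psi\Psi\rangle_a=\Sigma\,f(M_a)\;.
\label{fdef}
\end{equation}

A second form of $z_M$ will be useful. The steps leading to
Eqn.~(\ref{exch}) show that
$(1\otimes\epsilon)(\chi^+\otimes1)c^+_{\Phi,M}
=-(\epsilon\otimes1)(1\otimes u)$, which is a fixed multiple of $\psi$.
It follows that
\begin{equation}
z_M=\frac{\psi\beta u}{\psi u}\;,\qquad
\beta=(c^+_{\Phi,M})^{-1}c^-_{\Phi,M}\;,
\label{zbeta}
\end{equation}
where $\psi u$ is a nonzero number independent of $M$. By unitarity
$\psi$ is proportional to $u^\dagger$ and $\beta$ is unitary. On the
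component of $u$ that takes $V_\nu$ to $\Phi\otimes V_\eta$ we have
$\beta=\exp2\pi i(\Delta_\eta+\frac12-\Delta_\nu)$. This is $+1$ in
$\cA$, so that $\chi^+=\chi^-$ there, and it is $-1$ in $R$. Therefore
\begin{equation}
|f(M)|\le1\;,\qquad z_\cA=1\;,\qquad z_R=-1\;.
\label{bounds}
\end{equation}

\section{Supercharges}
\label{super}

We now show that $z_{M\otimes W}-z_M\otimes1$ is an anticommutator when
$W$ is a module of the quantum affine algebra $U_q(\hat\fg)$.

The generators are $E_i$, $F_i$, $K_i$ with $i=0,\dots,r$, where $K_i$
acts on weight $\lambda$ as $q^{(\alpha_i,\lambda)}$ and
$\alpha_0=-\theta$. With $q_i=q^{(\alpha_i,\alpha_i)/2}$ they satisfy
$[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$ and the Serre
relations. On a tensor product, $E_i$ acts as
$E_i\otimes1+K_i\otimes E_i$ and $F_i$ as
$F_i\otimes K_i^{-1}+1\otimes F_i$ \cite{books}. Let $\ell_\pm$ be the
vectors of weight $\pm\theta$ in $\Phi$, and take
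$\epsilon(\ell_-\otimes\ell_+)=1$. The $R$-matrix is triangular, so for
any vector $w$
\begin{equation}
c^+(\ell_-\otimes w)=K_0w\otimes\ell_-\;,\qquad
c^-(\ell_+\otimes w)=K_0w\otimes\ell_+\;.
\label{tri}
\end{equation}

For generic $q$ there is a fundamental module $W_i(a)$ for each node
$i$ and spectral parameter $a$ \cite{books}. It is obtained from
$W_i\equiv W_i(1)$ by $E_0\to aE_0$, $F_0\to a^{-1}F_0$. Under
$U_q(\fg)$ it is the sum of $V_{\omega_i}$ and of modules $V_\lambda$
with $\lambda<\omega_i$. It has an integral basis \cite{kash}, so it
can be specialized to the value (\ref{root}). All the $\lambda$ that
occur obey $(\lambda,\theta)\le(\omega_i,\theta)<h$, so $W_i$ then
becomes an object of $\cC$.

The adjoint action of $U_q(\fg)$ on $U_q(\hat\fg)$ is given by
\begin{equation}
({\rm ad}\,E_j)x=E_jx-K_jxK_j^{-1}E_j\;,\qquad
({\rm ad}\,F_j)x=[F_j,x]K_j\;.
\end{equation}
For this action $E_0$ is a lowest-weight vector of weight $-\theta$,
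and $F_0K_0$ is a highest-weight vector of weight $\theta$. By the
Serre relations each generates a copy of $\Phi$. Letting these copies
act on $W$, we get two $U_q(\fg)$ intertwiners
$t,\bar t:\Phi\otimes W\to W$ with
\begin{equation}
t(\ell_-\otimes w)=E_0w\;,\qquad\bar t(\ell_+\otimes w)=F_0K_0w\;.
\end{equation}
For any module $M$ and $W=W_i$, the supercharges on $M\otimes W$ are
\begin{equation}
Q=(1\otimes t)(\chi^+\otimes1)\;,\qquad
\bar Q=(1\otimes\bar t)(\chi^-\otimes1)\;.
\label{qdef}
\end{equation}
They are odd by Eqn.~(\ref{odd}). In finding their algebra we shall
repeatedly use the fact that an intertwiner on $X\otimes W$ is
determined by its values on $x\otimes W$, if the vector $x$ generates
$X$.

Consider first the anticommutator. By Eqn.~(\ref{exch}),
\begin{equation}
\{Q,\bar Q\}=(1\otimes T)(\chi^{+-}\otimes1)\;,\qquad
T=t(1\otimes\bar t)-\bar t(1\otimes t)(c^+\otimes1)\;.
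\end{equation}
The vector $\ell_-\otimes\ell_+$ generates $\Phi\otimes\Phi$, and
Eqn.~(\ref{tri}) gives
\begin{eqnarray}
T(\ell_-\otimes\ell_+\otimes w)&=&
\left(E_0F_0K_0-q^{-2}F_0K_0E_0\right)w=\frac{K_0^2-1}{q-q^{-1}}\,w\;,\\
D_W(\ell_-\otimes\ell_+\otimes w)&=&K_0^2\,w\;.
\end{eqnarray}
Hence $(q-q^{-1})T=D_W-\epsilon\otimes1$. Comparing with
Eqns.~(\ref{zdef}) and (\ref{zprod}), we find
\begin{equation}
(q-q^{-1})\{Q,\bar Q\}=z_{M\otimes W}-z_M\otimes1\;.
\label{central}
\end{equation}

Next consider $Q^2=[1\otimes t(1\otimes t)](\chi^{++}\otimes1)$. The
lowest-weight vectors of $\Xi$ are
$\ell_-\otimes E_j\ell_--q^{-1}E_j\ell_-\otimes\ell_-$, with
$(\theta,\alpha_j)=1$. Under $t$ the vector $E_j\ell_-$ acts as
$Y=E_jE_0-q^{-1}E_0E_j$. Under $t(1\otimes t)$ the lowest-weight vector
therefore acts as
\begin{equation}
E_0Y-q^{-1}YE_0=-q^{-1}\left[E_0^2E_j-(q+q^{-1})E_0E_jE_0+E_jE_0^2\right]\;,
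\end{equation}
which vanishes by a Serre relation. In the same way, the
highest-weight vector
$\ell_+\otimes F_j\ell_+-qF_j\ell_+\otimes\ell_+$ of $\Xi$ acts under
$\bar t(1\otimes\bar t)$ as
\begin{equation}
-\left[F_0^2F_j-(q+q^{-1})F_0F_jF_0+F_jF_0^2\right]K_0^2K_j=0\;.
\end{equation}
Only the first term of Eqn.~(\ref{same}) survives, and so
\begin{equation}
Q^2=1\otimes P\;,\qquad\bar Q^2=1\otimes\bar P\;,
\label{squares}
\end{equation}
where $P=t(1\otimes t)(\hat\kappa\otimes1)$ and
$\bar P=\bar t(1\otimes\bar t)(\hat\kappa\otimes1)$. These play the
role of the two light-front momenta. They are given by elements of
$U_q(\hat\fg)$ that commute with $U_q(\fg)$ and are quadratic in $E_0$
and $F_0$, respectively. On $V_{\omega_i}\subset W_i(a)$ they thus take
values
\begin{equation}
P=a^2p_i\;,\qquad\bar P=a^{-2}\bar p_i\;.
\end{equation}

It remains to find the dependence of $p_i$ and $\bar p_i$ on the node.
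For this we let $q$ be generic again. The coefficients of $P$ are
regular at the value (\ref{root}), where $\Phi$ remains simple and has
nonzero quantum dimension. By Eqn.~(\ref{tri}), the map $t$ on
$W\otimes W'$ is $t\otimes1+(1\otimes t')(c^+_{\Phi,W}\otimes1)$.
Inserting this in $P$, and using naturality in one of the cross terms,
we obtain
\begin{equation}
P_{W\otimes W'}=P\otimes1+1\otimes P
+(t\otimes t')(1\otimes c^+_{\Phi,W}\otimes1)
\left[(1+c^+)\hat\kappa\otimes1\otimes1\right]\;.
\end{equation}
Now $c^+\hat\kappa=q^{-(\theta,\theta+2\rho)}\hat\kappa
=q^{-2h}\hat\kappa$, so the last term vanishes at the value
(\ref{root}). There $P$ is additive on tensor products. The same holds
for $\bar P$, with $c^-$ in place of $c^+$.

We combine this with the lowest relation of the $T$-system, which is
known for all $\fg$ \cite{tsys}. Let
$k_{ji}=-2(\alpha_i,\alpha_j)/(\alpha_j,\alpha_j)$. For generic $q$,
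the two modules
\begin{equation}
W_i(q_i)\otimes W_i(q_i^{-1})\qquad\mbox{and}\qquad
\bigotimes_{j\ne i}\;\bigotimes_{s=1}^{k_{ji}}W_j\big(q_j^{\,k_{ji}+1-2s}\big)
\end{equation}
have a common composition factor, of highest weight
$2\omega_i-\alpha_i=\sum_{j\ne i}k_{ji}\omega_j$. Let $p$ be the value
of $P$ on its highest-weight vector.

In the second module this vector is the product of the highest-weight
vectors. So $p$ is regular at (\ref{root}), and is given there by
additivity. In the first module $p$ is an eigenvalue of $P$ on the
space of weight $2\omega_i-\alpha_i$. That space lies in
$V_{\omega_i}\otimes V_{\omega_i}$, because $\omega_i$ and its Weyl
image $\omega_i-\alpha_i$ have multiplicity one in $W_i$. At
(\ref{root}) the operator $P$ is a multiple of the identity on it,
again by additivity. Equating the two values of $p$ gives
\begin{equation}
2\cos\phi_i\;p_i=\sum_{j\ne i}\frac{\sin(k_{ji}\phi_j)}{\sin\phi_j}\,p_j\;,
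\qquad q_j^2=e^{i\phi_j}\;,\quad\phi_j=\frac{\pi(\alpha_j,\alpha_j)}{2h}\;.
\label{pf}
\end{equation}
This is Eqn.~(\ref{masses}). The $\bar p_i$ satisfy it too, since the
sets of spectral parameters are invariant under $a\to a^{-1}$.

For simply laced $\fg$, Eqn.~(\ref{pf}) asks for an eigenvector of the
adjacency matrix of the Dynkin diagram with eigenvalue $2\cos(\pi/h)$.
This is the Perron-Frobenius vector. Table~\ref{tab} gives a positive
solution $\mu_i$ in every case, as may be checked by substitution.
These are the mass ratios of the principal chiral model \cite{ow}, and
for simply laced $\fg$ those of affine Toda theory \cite{bcds}. The
matrix in Eqn.~(\ref{masses}) is irreducible and its off-diagonal
entries are nonpositive. By the Perron-Frobenius theorem a positive
null vector spans its kernel. We conclude that
\begin{equation}
p_i\bar p_i={\rm const}\times\mu_i^2\;,
\label{ppbar}
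\end{equation}
with a constant independent of $i$.

\begin{table}
\caption{Positive solutions of Eqn.~(\ref{masses}), in Bourbaki's
numbering of the nodes. The Perron-Frobenius vectors of $E_7$ and $E_8$
are rounded.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
$G$&$h$&$\mu_k$\\ \hline
SU($N$)&$N$&$\sin(\pi k/h)$\\
Spin($n$)&$n-2$&$1/2$ for spinor nodes, $\sin(\pi k/h)$ for the others\\
Sp($2r$)&$r+1$&$\sin(\pi k/2h)$\\
$G_2$&4&$1,\ 2\cos\frac{\pi}{12}$\\
$F_4$&9&$2\cos\frac{2\pi}{9},\ 1+2\cos\frac{\pi}{9},\ 2\cos\frac{\pi}{18},\ 1$\\
$E_6$&12&$1,\ \sqrt2,\ 2\cos\frac{\pi}{12},\ 1+\sqrt3,\ 2\cos\frac{\pi}{12},\ 1$\\
$E_7$&18&1.286, 1.879, 2.532, 3.702, 2.879, 1.970, 1\\
$E_8$&30&1.618, 2.405, 3.218, 4.783, 3.891, 2.956, 1.989, 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Vacuum States}

We turn to the classification of the simple modules. For a subset $S$
of the nodes let
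\begin{equation}
\lambda_S=\sum_{i\in S}\omega_i\;,\qquad\nu=\rho-\lambda_S\;,
\end{equation}
and consider the module $R\otimes V_\nu^*$. It contains $V_\lambda$
exactly when $V_\rho\subset V_\lambda\otimes V_\nu$. This requires
$\lambda+\nu\ge\rho$, that is, $\lambda\ge\lambda_S$. It does happen
for $\lambda=\lambda_S$, because $\rho$ is integrable. We may therefore
choose a simple summand $M_S$ such that
\begin{equation}
V_{\lambda_S}\subset M_S\;,\qquad
V_\lambda\subset M_S\ \Longrightarrow\ \lambda\ge\lambda_S\;.
\label{minimal}
\end{equation}
These properties determine $S$, so the $M_S$ are distinct. There are
$2^r$ of them, and hence they are all of the vacua. The vacuum $M_S$
carries the flux of $\lambda_S$. The empty set gives $\cA$, by
Eqn.~(\ref{frob}), and the full set gives a summand of $R$. For SU($N$)
a subset is the same as a strict partition with parts less than $N$; a
labeling by strict partitions was obtained by other means in
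Ref.~\cite{ew}.

For any module $X$, let $X[S]$ be the sum of its summands of type
$M_S$. Module maps and odd maps both preserve this part. By
Eqns.~(\ref{frob}) and (\ref{minimal}),
\begin{equation}
(\cA\otimes V_{\lambda_S})[S]\ne0\;,\qquad
(\cA\otimes V_\lambda)[S]=0\quad\mbox{unless }\lambda\ge\lambda_S\;.
\label{top}
\end{equation}

We need one consequence of this. Let $S$ be the disjoint union of $S_1$
and $S_2$. Suppose that all highest weights in $V$ are
$\le\lambda_{S_1}$, and that all those in $V'$ are $\le\lambda_{S_2}$.
Then
\begin{equation}
(\cA\otimes V\otimes V')[S]\subset(\cA\otimes V)[S_1]\otimes V'\;.
\label{path}
\end{equation}
Indeed, by Eqn.~(\ref{top}) any other summand $M_{S'}$ of
$\cA\otimes V$ has $\lambda_{S'}<\lambda_{S_1}$. The module
$M_{S'}\otimes V'$ is then contained in
$\cA\otimes V_{\lambda_{S'}}\otimes V'$. All highest weights of
$V_{\lambda_{S'}}\otimes V'$ are less than $\lambda_S$, so this module
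has no $[S]$ part.

\section{The Condensate}

Let us write $f(S)$ for $f(M_S)$, and define
\begin{equation}
\delta_i=1-f(\{i\})\;.
\end{equation}
We first show that adding the node $i$ to any subset lowers $f$ by
$\delta_i$. We then determine the $\delta_i$.

Let $S=S'\cup\{i\}$ with $i\notin S'$. Put $W=W_i$ and
$V=V_{\lambda_{S'}}$, and consider
\begin{equation}
X_1=(\cA\otimes W)\otimes V\;,\qquad X_2=(\cA\otimes V)\otimes W\;.
\end{equation}
On $X_1$ let $Q_1,\bar Q_1$ be the supercharges for $M=\cA$, with $V$
a spectator. On $X_2$ let $Q_2,\bar Q_2$ be those for $M=\cA\otimes V$.
Equations~(\ref{central}) and (\ref{path}) give
\begin{eqnarray}
(q-q^{-1})\{Q_1,\bar Q_1\}&=&-\delta_i\qquad\qquad\quad\;\mbox{on }X_1[S]\;,
\label{one}\\
(q-q^{-1})\{Q_2,\bar Q_2\}&=&f(S)-f(S')\quad\mbox{on }X_2[S]\;.
\label{two}
\end{eqnarray}
The two modules are related by the isomorphisms
$B^\pm=1\otimes c^\pm_{W,V}$. By naturality,
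\begin{equation}
c^+_{W,V}(t\otimes1)=(1\otimes t)(c^+_{\Phi,V}\otimes1)(1\otimes c^+_{W,V})\;,
\end{equation}
and likewise for $\bar t$ with $c^-$. In terms of the supercharges
these relations read
\begin{equation}
B^+Q_1=Q_2B^+\;,\qquad B^-\bar Q_1=\bar Q_2B^-\;.
\end{equation}
Now $W\otimes V$ contains $V_{\lambda_S}$ once, and its other highest
weights are lower. By Eqn.~(\ref{top}), $X_1[S]$ is nonzero and lies in
$\cA\otimes V_{\lambda_S}$. There the double braiding of $W$ and $V$ is
a number, so $B^-$ is proportional to $B^+$. The left sides of
Eqns.~(\ref{one}) and (\ref{two}) are therefore conjugate, and
$f(S)-f(S')=-\delta_i$. By induction,
\begin{equation}
f(S)=1-\sum_{i\in S}\delta_i\;.
\label{additive}
\end{equation}

To find $\delta_i$ we restrict $Q$ and $\bar Q$ to
$(\cA\otimes W_i)[\{i\}]$, which is nonzero and lies in
$\cA\otimes V_{\omega_i}$. Only the components of $t$ and $\bar t$ that
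map $\Phi\otimes V_{\omega_i}$ to $V_{\omega_i}$ can act there. The
number of independent $\fg$-maps $\fg\otimes V_\lambda\to V_\lambda$ is
the number of nonzero Dynkin labels of $\lambda$, so these two
components are linearly dependent. Since $\chi^+=\chi^-$ on $\cA$, the
restricted $Q$ and $\bar Q$ are also linearly dependent. In the
language of supersymmetry, the Bogomolny bound is saturated:
$\{Q,\bar Q\}^2=4Q^2\bar Q^2$. From Eqns.~(\ref{central}),
(\ref{squares}) and (\ref{ppbar}) we then have
\begin{equation}
\delta_i^2=4(q-q^{-1})^2p_i\bar p_i=C^2\mu_i^2\;,
\end{equation}
with $C$ independent of $i$.

The signs and the constant follow from Eqn.~(\ref{bounds}). Applying
Eqn.~(\ref{additive}) to the full set gives $\sum_i\delta_i=2$. Since
$\delta_i=\pm C\mu_i$, the constant $C$ is real, and so is each
$\delta_i$. The bound $|f|\le1$ then makes every $\delta_i$
nonnegative. Thus
\begin{equation}
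\delta_i=\frac{2\mu_i}{\sum_j\mu_j}\;.
\label{delta}
\end{equation}
Together with Eqns.~(\ref{fdef}) and (\ref{additive}), this establishes
Eqn.~(\ref{main}). For SU($N$) we have $\sum_k\mu_k=\cot(\pi/2N)$, and
the $2^{N-1}$ condensates are
\begin{equation}
\langle\bar\Psi\Psi\rangle_S=\Sigma\left[1-2\tan\frac{\pi}{2N}
\sum_{k\in S}\sin\frac{\pi k}{N}\right]\;.
\label{sun}
\end{equation}

Some cases can be checked without the supercharges. If
$\cA\otimes V_\lambda$ contains only one type of vacuum, the Ward
identity with $M_a=\cA$ gives $f=s_\lambda(\theta)/s_\lambda(0)$ for
that vacuum. Let $x=\sin(\pi/2N)$. The fundamental of SU($N$) has
$s_\lambda(0)=1/x$ and $s_\lambda(\theta)=1/x-4x$, so that
$f(\{1\})=1-4x^2$, as Eqn.~(\ref{sun}) requires. The seven of $G_2$ has
$s_\lambda(0)=2+\sqrt6$ and $s_\lambda(\theta)=\sqrt2$. The ratio
$\sqrt3-\sqrt2$ equals $(\mu_2-\mu_1)/(\mu_2+\mu_1)$. To test
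additivity, note that for SU($N$) the module $\cA\otimes V_\theta$
contains $\cA$ once and otherwise only $M_{\{1,N-1\}}$. The adjoint
character is the squared modulus of the fundamental one, minus one.
Hence
\begin{equation}
f(\{1,N-1\})=\frac{s_\theta(\theta)-1}{s_\theta(0)-1}
=\frac{(1/x-4x)^2-2}{1/x^2-2}=1-8x^2\;,
\end{equation}
which again agrees with Eqn.~(\ref{sun}).

\section{String Tensions}

Let us now add $m\bar\Psi\Psi$ to the energy density, with $m$ small
compared to the gauge coupling. To first order the vacuum $S$ acquires
the energy density $m\Sigma f(S)$. By chiral symmetry we may take
$m\Sigma\le0$, so that the empty set is the ground state. The tension
of the string with flux $\xi$ is the least excess energy density among
the vacua carrying that flux:
\begin{equation}
\sigma_\xi=\frac{2|m\Sigma|}{\sum_j\mu_j}\;
\min_{S:\,\lambda_S\in\xi}\;\sum_{i\in S}\mu_i\;.
\end{equation}

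Each nonzero class $\xi$ contains one minuscule weight $\omega_k$, and
the minimum is attained at $S=\{k\}$. For SU($N$) the constraint is
$\sum_{i\in S}i\equiv k$ modulo $N$. The inequality
$|\sin(y+y')|\le|\sin y|+|\sin y'|$ then gives
$\sum_{i\in S}\mu_i\ge\mu_k$. For a spinor flux of Spin($n$), the set
$S$ must contain a spinor node. The remaining cases are the vector flux
of Spin($n$) with even $n\ge8$, and the fluxes of Sp($2r$), $E_6$ and
$E_7$. In each of these $\mu_k$ is the smallest entry in its row of
Table~\ref{tab}. The groups $G_2$, $F_4$ and $E_8$ have no nonzero
flux. Summing the $\mu_j$, we obtain
\begin{equation}
\frac{\sigma}{|m\Sigma|}=\left\{
\begin{array}{ll}
2\tan(\pi/2N)\,\sin(\pi k/N)&\mbox{SU($N$), $N$-ality $k$}\\[2pt]
2/[1+\cot(\pi/2h)]&\mbox{Spin($n$), spinor}\\[2pt]
4\sin(\pi/h)/[1+\cot(\pi/2h)]\quad&\mbox{Spin($n$), $n$ even, vector}\\[2pt]
4\sin(\pi/2h)/[\cot(\pi/4h)-1]&\mbox{Sp($2r$)}\\[2pt]
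2/(3+2\sqrt2+\sqrt3+\sqrt6)&E_6\\[2pt]
2\mu_7/\sum_j\mu_j\approx0.131&E_7\;.
\end{array}\right.
\end{equation}
The first line reduces to $\sigma=2|m\Sigma|$ for $N=2$ \cite{gkms},
and agrees with the tension ratios of Ref.~\cite{kors} for $N\le5$. For
general $N$ it is the sine law conjectured there. The same dependence
on $k$ is familiar from softly broken ${\cal N}=2$ gauge theory in four
dimensions \cite{ds}.

The same numbers govern the chirally invariant deformation by
$(\bar\Psi\Psi)^2$. The right-moving part of this operator lies in
$\wedge^2\fg=\fg\oplus\Xi$. The first summand gives the product of
currents, which commutes with the lines and has the same expectation
value in every vacuum. Each constituent of $\Xi$ obeys
Eqn.~(\ref{ward}), with $\theta$ replaced by its own highest weight.
There is one constituent, except for SU($N$), where there are two
exchanged by charge conjugation. The solution that is invariant under
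charge conjugation is thus always unique up to scale.

To find it we use Eqn.~(\ref{zbeta}) and the fact that $z_M$ commutes
with $u$:
\begin{equation}
z_M^2\propto\psi\beta(1\otimes z_M)u\propto
\psi(1\otimes\psi)\,\beta_2\,u_2\;.
\end{equation}
Here $\beta_2$ is the inverse double braiding of $\Phi\otimes\Phi$ with
$M$. The double braiding of the two fermions with each other drops out
by Eqn.~(\ref{cliff}). The channel $V_0$ of $u_2$ contributes a
constant. Each channel in $\Xi$ contributes a solution of its Ward
identity, by the trace argument of Sect.~\ref{exchange}. Since $f^2$ is
invariant under charge conjugation and is not constant, the first-order
energy density has the form
\begin{equation}
{\cal E}_S={\rm const}-b\,f(S)^2\;,
\end{equation}
where $b$ is the coupling times a dynamical constant.

For $b>0$ the only ground states are the empty and the full set. Every
flux other than $0$ and that of $\rho$ is then confined. For SU($N$)
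the only nontrivial string without tension is $k=N/2$, for even $N$.
Partial confinement of this kind was proposed in \cite{cjtu}; for the
deformed theory it was shown for $N\le5$ and conjectured in general in
\cite{kors}. For $b<0$, first order need not decide the question. In
SU(7), for example, $f$ vanishes whenever $S$ contains one node from
each pair $\{k,7-k\}$, and the fluxes $\pm1\pm2\pm3$ of these vacua
cover all of $Z_7$.

\section{Conclusions}

The pair of SU(2) vacua with opposite condensates, constructed in
Ref.~\cite{mrp}, is the one-node case of a general pattern. Within the
coset description, every node of the Dynkin diagram supplies a
two-state system, and these contribute independently to the condensate
with weights $\mu_i$. All string tensions at small mass are then fixed
by one number.

The derivation has three ingredients. First, each vacuum is identified
by the smallest representation it contains, so the fusion matrices are
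never needed. Second, the change of the condensate across a fundamental
line is the anticommutator of two supercharges, which leads to
additivity. Third, the squares of the supercharges add under tensor
products when $q^{2h}=-1$, which is precisely the value set by one
adjoint fermion. This determines the weights.

Several questions remain. The scale $\Sigma$ is not fixed by our
argument, so the $1/L$ behavior met in Ref.~\cite{mrp} has been avoided
rather than cured. We have also not realized the $2^r$ vacua as states
in a light-front Fock space. Equation~(\ref{main}) would be a sharp
test of such a construction, since it does not involve the overall
scale. Finally, our tensions hold to first order in $m$. At large $m$
they must become proportional to the quadratic Casimir, and it would be
interesting to know whether the vacuum $S=\{k\}$ stays lowest in its
flux sector along the way.

\end{document}
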